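# TSP tours in cubic graphs: beyond 5/4

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a polynomial-time algorithm that finds, in every connected cubic graph, a tour of length at most $11/9$ times the value of the subtour LP. The best previous approximation ratio and integrality gap bound were $5/4$. We also show that 3-connected cubic graphs and connected bipartite cubic graphs on $n$ vertices have tours shorter than $6n/5$. For bipartite graphs the coefficient $6/5$ is optimal.

## 1. Introduction

Graphs are simple unless called multigraphs. A *tour* is a spanning closed walk. The subtour relaxation
$$\mathrm{LP}(G)=\min\{x(E): x\ge 0,\ x(\delta(U))\ge 2\text{ for all }\emptyset\ne U\subsetneq V\}$$
is a lower bound on the length of every tour.

**Previous results.** Boyd, Sitters, van der Ster and Stougie [3] proved that 2-connected cubic graphs have tours of length at most $4n/3$. Correa, Larré and Soto [5] obtained $(4/3-1/61236)n$, and deduced a ratio of $4/3-1/183711$ against the LP for all connected cubic graphs. The coefficient was then lowered to $4/3-1/8754$ by van Zuylen [13], to $1.3$ by Candráková and Lukoťka [4], to $9/7$ by Dvořák, Král' and Mohar [6], and to $5/4$ by Wigal, Yoo and Yu [14].

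For bounds in terms of $n$ alone, $5/4$ is optimal on 2-connected cubic graphs [6, 10]. It has also remained the best approximation ratio and integrality gap bound, even for 3-connected cubic graphs; see the November 2026 overview in [8]. For bipartite cubic graphs, Karp and Ravi [9] obtained $9/7$ and van Zuylen [13] obtained $5/4$.

**New results.** Let $n_2$ be the number of vertices of degree 2. Let $\theta$ be the number of pairs $\{x,y\}$ such that $G-\{x,y\}$ has three components.

**Theorem 1.**
(a) Every 2-connected subcubic graph has a tour of length at most $(11n+2n_2+2\theta-2)/9$.
(b) Every connected cubic graph $G$ has a tour of length at most $\frac{11}{9}\mathrm{LP}(G)$.

**Theorem 2.** Every 3-connected cubic graph has a tour of length at most $(6n-4)/5$.

**Theorem 3.** Every connected bipartite cubic graph has a tour of length at most $6(n-1)/5$.

All these tours can be found in deterministic polynomial time.

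| Cubic graphs | Quantity | Previous | This paper | Lower bound |
|---|---|---|---|---|
| connected | approximation ratio | $5/4$ [14] | $11/9$ | |
| connected | integrality gap | $5/4$ [14] | $11/9$ | $7/6$ [3] |
| 3-connected | tour length $/\,n$ | $5/4$ [14] | $6/5$ | $9/8$ [10] |
| bipartite | tour length $/\,n$ | $5/4$ [13] | $6/5$ | $6/5$ [10] |

**Method.** A 2-factor with $c$ cycles gives a tour of length about $n+2c$. Our main new tool, Theorem 4, works in the opposite direction. In a 3-connected cubic graph, $c$ disjoint cycles of length at least five give a tour of length about $5n/4-c/2$. One of these two tours has length at most about $6n/5$.

We use the excess of [6], and the rooted induction by edge deletions and the chains of [14]. Random perfect matchings are used as in [3, 5].

## 2. Preliminaries

An *even set* $X$ in a subcubic multigraph is the edge set of a possibly empty union of disjoint cycles. Let $c(X)$ be the number of these cycles, and put
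$$\operatorname{exc}(X)=n-|X|+2c(X).$$
Here $n-|X|$ counts the uncovered vertices. In a connected graph, joining the cycles and uncovered vertices by a doubled tree gives a tour of length $n-2+\operatorname{exc}(X)$.

### Connectivity

Let $G$ be 3-connected and cubic. A *pole* is a vertex set $P$ with $|\delta(P)|=3$ and $|P|,|V\setminus P|\ge3$. Poles have odd order. An edge is *removable* if it lies in $\delta(P)$ for no pole $P$. We obtain $G\ominus f$ by deleting the edge $f$ and suppressing its ends.

We use the following standard facts.

- A 3-edge-connected cubic multigraph with at least four vertices is simple and 3-connected.
- If $P$ is a pole, then $\delta(P)$ is a matching and the contraction $G/P$ is 3-connected.
- Subdividing two distinct edges and joining the new vertices preserves 3-connectivity. So does replacing a vertex by a triangle.
- If $G\neq K_4$ and $f$ is removable, then $G\ominus f$ is 3-connected. Indeed, a cut of size at most two in $G\ominus f$, together with $f$, would be the cut of a pole.

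### Values

Give the edges positive integer lengths $\lambda$. Lengths add when a vertex is suppressed. A cycle is *long* if its total length is at least 5. For an even set $X$ put
$$g(X)=\lambda(X)-\lambda(E\setminus X)-4c(X).$$
Fix a *root edge* $e=ru$. The *value* of an even set $X\ni e$ is $g(X)-\lambda(e)+4$. Let $\Gamma(G,e)$, or simply $\Gamma(G)$, be the largest value. All values are congruent to $\lambda(E-e)$ modulo 2.

Let $f,h$ be the other two edges at one end of $e$. Root $G\ominus f$ at the edge formed by $e$ and $h$. Then
$$\Gamma(G)\ge \lambda(h)-\lambda(f)+\Gamma(G\ominus f).\tag{1}$$

For $K_4$ with vertices $r,u,z_1,z_2$, write
$$b=\lambda(z_1z_2),\qquad d=\lambda(uz_1)-\lambda(uz_2),\qquad d'=\lambda(rz_1)-\lambda(rz_2).$$
The two Hamilton cycles through $e$ have values $b\pm(d-d')$. The two triangles through $e$ have values $-b\pm(d+d')$. In particular,
$$\Gamma(K_4)\ge b+|d-d'|\ge1.\tag{2}$$

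## 3. Disjoint cycles shorten tours

**Theorem 4.** Let $G$ be a 3-connected cubic graph with positive integer lengths and root $ru$. Mark $\nu$ disjoint cycles of $G-r$, all long except possibly one through $u$. Then $\Gamma(G)\ge\nu+1$, unless $G=K_4$ and $\nu=1$.

Two consequences will also be used inside the induction:
$$\Gamma(G)\ge2\quad\text{if }G\ne K_4,\tag{3}$$
$$\Gamma(G)\ge\nu\quad\text{even if a marked cycle may contain }r.\tag{4}$$
For (3), mark any cycle of $G-r$ through $u$. For (4), unmark the cycle through $r$, or use (2) if $G=K_4$.

In Lemmas 5 and 6, $G$ is 3-connected and cubic, and we assume Theorem 4 for all graphs with fewer vertices than $G$.

### 3.1 Contracting a pole

**Lemma 5.** Let some disjoint cycles be marked. Let $P$ be a pole containing $\nu(P)$ of them, all long, and let $\delta(P)=\{e_1,e_2,e_3\}$. One can lengthen each $e_i$ in $G/P$ by an integer $w_i\ge0$ so that the following hold.

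1. Every even set $X$ of $G/P$ extends, by edges inside $P$, to an even set $X'$ of $G$ with $g(X')\ge g(X)+\nu(P)$.
2. If $X$ misses the contracted vertex, we can achieve $g(X')\ge g(X)+\nu(P)+2$.
3. All $w_i\ge1$, unless $P$ is a marked triangle.

If a marked cycle crosses $\delta(P)$, then $P$ is not a marked triangle. The cycle therefore has length at least $3+2$ in $G/P$, and we keep it marked.

*Proof.* Write $\nu=\nu(P)$ and $\{i,j,k\}=\{1,2,3\}$. Score an edge set inside $P$ by its length, minus the length of the other edges inside $P$, minus four times its number of cycles. Let $s_0$ be the best score of a union of disjoint cycles (*pattern* 0). Let $s_i$ be the best score of a disjoint union of cycles and a path joining $e_j$ to $e_k$ (*pattern* $i$). All scores have the same parity. Statements 1 and 2 follow from
$$s_i\ge\nu+w_j+w_k-w_i,\qquad s_0\ge\nu+2-w_1-w_2-w_3.\tag{5}$$

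*Triangles.* Let $\mu_i$ be the length of the side opposite $e_i$, and let $\ell=\mu_1+\mu_2+\mu_3$. Using two sides gives $s_i\ge\mu_j+\mu_k-\mu_i$. Using all three gives $s_0\ge\ell-4$. Take $w_i=\mu_i$ for an unmarked triangle, and $w_i=\mu_i-1$ for a marked one. For a marked triangle, these extensions gain exactly 1 when the contracted vertex is visited, and $2\ell-7\ge3$ when it is missed.

*Inclusion-minimal poles with $|P|\ge5$.* Let $G_P$ arise by contracting $V\setminus P$, and give $e_1,e_2,e_3$ length 1 in it. This graph has no pole, and hence no triangle. We claim:

- (a) $\max(s_j,s_k)\ge\nu+1$;
- (b) $s_i\ge\nu$;
- (c) $s_0\ge\nu-2$.

Inequality (a) is Theorem 4 for $G_P$ rooted at $e_i$, with $r$ the contracted vertex. Inequality (b) is (4) for $G_P\ominus e_i$, rooted at the edge formed by $e_j$ and $e_k$.

For (c), let $Q$ arise from $G[P]$ by suppressing its three pairwise nonadjacent vertices of degree 2. Then $Q$ is 3-edge-connected. Otherwise $G[P]$ has a cut of size at most two with vertices of $Q$ on both sides. One side contains at most one suppressed vertex, so at most three edges of $G$ leave it. By minimality this side is a single vertex of $Q$, which is impossible.

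If $|P|\ge7$, root $Q$ at an edge of length at least 2. By (4), $s_0\ge\Gamma(Q)+2-4\ge\nu-2$. If $|P|=5$, then $Q$ has three parallel edges and $\nu\le1$. Its longest edge has length at least $2+\nu$, so the two longest edges give (c).

If the scores have the parity of $\nu+1$, then $w=(1,1,1)$ satisfies (5). Otherwise (a) lets us number the edges so that $s_2,s_3\ge\nu+2$, and $w=(2,1,1)$ satisfies (5).

*Other poles.* Contract a minimal pole $P'\subsetneq P$, then contract $P/P'$ by induction, and add the increments. Statements 1 and 2 follow. Statement 3 needs checking only when $P/P'$ is a marked triangle. Then a marked cycle crosses $\delta(P')$, so the first contraction lengthens all three edges of $\delta(P')$. One of these lies in $\delta(P)$. The other two are the sides opposite the remaining edges of $\delta(P)$. Hence all total increments are positive. ∎

### 3.2 Gaining one unit at the root

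Let $f,h$ be the edges at $u$ other than the root. Call $u$ *neutral* if $f$ and $h$ are both removable and have the same length.

**Lemma 6.** Mark $\nu$ disjoint long cycles avoiding $r$ and $u$. If $u$ is not neutral, then $\Gamma(G)\ge\nu+2$, unless one of the following holds.

- **(E1)** $V=\{r,u\}\cup Z_1\cup Z_2$, where each $Z_i$ is a single vertex or a marked triangle, and no other cycle is marked. Contracting the triangles as in Lemma 5 gives $K_4$ with $b=1$ and $d=d'$.
- **(E2)** $G$ is a prism with triangles $uxy$ and $rz_1z_2$, the 4-cycle $G-\{r,u\}$ is marked, and $\lambda(z_1z_2)=1$.

*Proof.* If $f$ is not removable, contract a maximal pole $P\not\ni u$ with $f\in\delta(P)$. Then do the same for $h$. Cuts of poles are matchings, so these poles are disjoint and avoid $r$. In the resulting graph $G^\circ$, both $f$ and $h$ are removable. Let $\nu^\circ$ cycles remain marked. Extending an even set back to $G$ gains at least $\nu-\nu^\circ$.

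If $G^\circ=K_4$, then $\nu^\circ=0$. By (2) we are done unless $b=1$ and $d=d'$. In that case Lemma 5(3) gives (E1).

Otherwise name the edges so that $f=uy$, $h=ux$ and $\lambda(f)\le\lambda(h)$ in $G^\circ$. If their lengths are equal, some pole was contracted, and we choose $y$ to be a contracted vertex. Let $G'=G^\circ\ominus f$.

In the case of equality, also shorten by 1 the edge of $G'$ through $y$. Undoing this change gains 1 for an even set that uses the edge. Any other even set loses 1, but gains an extra 2 by Lemma 5(2). So in both cases (1) gives
$$\Gamma(G)\ge \nu-\nu^\circ+1+\Gamma(G').$$
The shortening keeps marked cycles long. Indeed, a marked cycle through the contracted vertex $y$ has at least four edges in $G^\circ$, because $f$ is removable. Two of them were lengthened, so its length was at least 6.

By Theorem 4 and (2), we are done unless $G'=K_4$, the triangle $xz_1z_2$ is marked, and $b=1$. Then $y$ does not lie on $z_1z_2$: that edge would have length at least 2, or at least $4-1$ if it was shortened. Nor does $y$ lie on $rz_i$, since the triangle $ruy$ would make $h$ nonremovable. So $y$ lies on some $xz_i$, and $G^\circ$ is the prism of (E2).

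If no pole was contracted, (E2) holds. Otherwise $\lambda(xy)\ge2$ in $G^\circ$. The two Hamilton cycles of the prism through $ru$, $xy$ and $z_1z_2$ then have average value $\lambda(xy)+\lambda(z_1z_2)\ge3=\nu^\circ+2$. ∎

### 3.3 Proof of Theorem 4

We use induction on $n$. The case $n=4$ is (2).

**Step 1: poles.** Suppose the root lies in $\delta(P)$ for a pole $P$, and take $P$ to be the side containing $r$. Then $P$ is not a marked triangle, so contracting it lengthens the root. Lemma 5 and (4) give
$$\Gamma(G)\ge\nu(P)+1+\Gamma(G/P)\ge\nu+1.$$

Suppose a pole $P$ avoids $r$ and $u$. Then $\Gamma(G)\ge\nu(P)+\Gamma(G/P)$. Induction finishes the proof unless $G/P$ is $K_4$ with a marked triangle. That triangle passes through the contracted vertex, so $b\ge2$ and (2) finishes the proof.

We may thus assume that $G$ has no pole, and hence no triangle. If $n=6$, then $G=K_{3,3}$ and $\nu\le1$. Consider the four Hamilton cycles through the root. Each edge adjacent to the root lies in two of them, and each of the four remaining edges lies in three. Their average value is at least 2. So assume $n\ge8$.

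**Step 2: the ends of the root.** If $u$ is on no marked cycle, delete a shortest non-root edge at $u$, and apply (1) and induction. The same deletion and (3) settle the case $\nu=1$.

So assume $\nu\ge2$ and that a marked cycle $C$ contains $u$. Let $\mathcal C'$ consist of the other $\nu-1$ marked cycles. By passing to a cycle through $u$ on a subset of $V(C)$, we may assume $C$ has no chord.

Next apply (1) at $r$, deleting a shortest non-root edge there. Unmark the cycle through the new end of the root, if there is one. Induction finishes the proof if the two edges at $r$ have different lengths, or if the new end is on no marked cycle. When the lengths are equal, either edge may be deleted. So we may assume:
$$\text{every neighbour of $r$ lies on a marked cycle.}\tag{6}$$

Write $C=v_1v_2\cdots v_k$ with $v_1=u$ and $k\ge4$. Let $y_i$ be the neighbour of $v_i$ outside $C$. Put
$$a_i=\lambda(v_iv_{i+1}),\qquad\sigma_i=\lambda(v_iy_i),\qquad\text{where }v_{k+1}=v_1.$$
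No $y_i$ is adjacent to $r$, since by (6) it would lie on a cycle of $\mathcal C'$ and have two edges off that cycle. Also $y_k\ne r$, since $G$ has no triangle.

Suppose for a contradiction that $\Gamma(G)\le\nu$. From now on only $\mathcal C'$ is marked.

**Step 3: walking around $C$.** By (1) and induction, $a_1=a_k$. Define
$$G_2=G\ominus v_1v_k,\qquad G_{i+1}=G_i\ominus v_iy_i\quad(2\le i\le k-2).$$
We show inductively that $G_i$ is 3-connected, has root $rv_i$, and satisfies $\Gamma(G_i)\le\nu$. We also show that
$$\sigma_i=a_i\quad\text{and}\quad y_i\notin\{r,y_{i+1},\dots,y_k\}\qquad(2\le i\le k-2).\tag{7}$$

Consider $G_i$ with $2\le i\le k-1$. It contains $r$, $v_i$ and a marked cycle, so it is not $K_4$. Its suppressed vertices are $v_1,\dots,v_{i-1},v_k$ and $y_2,\dots,y_{i-1}$. Hence its two non-root edges at $r$ are edges of $G$. Every edge of length 1 is also an edge of $G$. Since $G$ has no triangle, (E2) fails for $G_i$.

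For $i\le k-2$, (E1) fails too. If it held, one of the two sets would be $\{v_{i+1}\}$ and the other a marked triangle. Then $v_{i+2}$ would be suppressed, so $i+2=k$. The edge $v_{k-1}v_ky_k$ would join the two sets, contradicting $b=1$.

By Lemma 6, $v_i$ is therefore neutral for $i\le k-2$. This gives $\sigma_i=a_i$ and the required properties of $G_{i+1}$. We have $y_i\ne r$ because $G_i$ is simple. If $y_i=y_j$ with $j>i$, then the cycle $y_iv_i\cdots v_j$ avoids $r$ and $\mathcal C'$. Marking it gives $\Gamma(G_i)\ge\nu+1$ by induction, a contradiction. This proves (7).

**Step 4: the last vertex.** Put $J=G_{k-1}$. Its non-root edges at $v_{k-1}$ are $f=v_{k-1}y_{k-1}$ and $h=v_{k-1}v_ky_k$. By Lemma 6, either $v_{k-1}$ is neutral or (E1) holds. We claim that in both cases $\lambda(f)=\lambda(h)$, that is,
$$\sigma_{k-1}=a_{k-1}+\sigma_k.\tag{8}$$

Suppose (E1) holds. By (6), both $Z_1\ni y_{k-1}$ and $Z_2\ni y_k$ are marked triangles. Thus $\nu=3$ and $\Gamma(J)\le3$. Let $t_1t_2$ be the edge between the triangles, with $t_i\in Z_i$. Let $o_i\in Z_i$ be the neighbour of $r$, and let $\ell_i$ be the length of $Z_i$. Since $b=1$, the edges $t_1t_2$, $y_{k-1}o_1$ and $y_ko_2$ have length 1.

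The two triangles through the root of the contracted $K_4$ extend to even sets of values $2d+2\ell_2-7$ and $-2d+2\ell_1-7$. Both values are at most 3, so $\ell_1=\ell_2=5$ and $d=0$.

The two Hamilton cycles through the root of $K_4$ extend to Hamilton cycles of $J$ of value 3. Each side of $Z_i$ at $t_i$ is omitted by one of them. If such a side had length 3, using it in place of the other two sides would raise the value. Hence both triangles have sides $1,2,2$. The contraction therefore lengthens both $f$ and $h$ by 1, and $d=0$ gives (8).

**Step 5: an extra edge.** Let $L=\sigma_2+\sigma_k\ge2$. Form a multigraph $G^*$ from $G-V(C)$ by adding a root edge $ry_k$ and an *extra edge* $y_2y_{k-1}$ of length $L$, and then suppressing vertices of degree 2. Deleting the extra edge and suppressing its ends gives $J\ominus f$.

*An even set of $G^*$ of value $\gamma$ yields an even set of $G$ of value $\gamma+L$.*

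- If the extra edge is unused, replace the root by the path $rv_1v_2\cdots v_ky_k$. The non-root edges of $G$ meeting $C$ contribute
$$(a_1-a_k)+\sum_{i=2}^{k-2}(a_i-\sigma_i)+(a_{k-1}+\sigma_k-\sigma_{k-1})=0,$$
whereas the extra edge contributed $-L$.
- If it is used, replace the root by $rv_1v_ky_k$ and the extra edge by $y_2v_2\cdots v_{k-1}y_{k-1}$. Compared with the first case, the length used grows by $a_k+\sigma_2+\sigma_{k-1}-a_1-a_{k-1}=L$. So these edges contribute $2L$, whereas the extra edge contributed $L$.

The number of cycles is unchanged in both cases. In particular, even sets of $J\ominus f$ lift to $G$ with the same value.

If $G^*$ is 3-connected, induction gives $\Gamma(G)\ge\nu+L$, a contradiction. So assume it is not.

*Case A: $v_{k-1}$ is neutral.* Then $J\ominus f$ is 3-connected. Hence $y_2$ and $y_{k-1}$ lie on the same edge $e^*$ of it. They bound a segment of some length $\mu\ge1$, parallel to the extra edge. Define $J'$ from $J\ominus f$ as follows.

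- If $\mu=1$, lengthen $e^*$ by 1. On undoing this, an even set avoiding $e^*$ gains 1. An even set using $e^*$ loses 1, but gains $2(L-1)\ge2$ by taking the extra edge in place of the segment.
- If $\mu\ge2$, shorten $e^*$ by 1. On undoing this, an even set using $e^*$ gains 1. An even set avoiding $e^*$ loses 1, but gains $2(L+\mu)-4\ge4$ by adding the cycle formed by the segment and the extra edge.

Thus $\Gamma(G)\ge\Gamma(J')+1$. The edge $e^*$ has length at least 3 in $J'$, so all marked cycles remain long. The non-root edges at $r$ are still edges of $G$. So if $J'=K_4$, then $b\ge2$, because $G$ has no triangle. Induction or (2) now gives $\Gamma(J')\ge\nu$, a contradiction.

*Case B: (E1) holds.* By Step 4, the suppressed vertex $y_2$ must be the midpoint of a side of length 2 of $Z_1$ or $Z_2$.

Suppose it lies on $Z_2$. Start from the $K_4$ on $Z_2\cup\{r\}$, join $y_2$ to a new vertex on $rt_2$, and replace that vertex by the triangle $Z_1$. This produces $G^*$, which is then 3-connected, contrary to assumption.

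So $y_2$ lies on $Z_1$. The Hamilton cycle of value 3 that avoids $f$ passes through $t_1,y_{k-1},o_1$ in this order. If $y_2$ lies on $t_1y_{k-1}$, replace the unit segment $y_2y_{k-1}$ by the extra edge. If $y_2$ lies on $t_1o_1$, replace $y_{k-1}o_1$ by the extra edge and $y_2o_1$. Either change lengthens the cycle, so $\Gamma(G)>3=\nu$. This contradiction completes the proof. ∎

## 4. 2-factors and the proof of Theorem 2

The next proof shrinks squares in the manner of algorithms for square-free 2-matchings (see [2, 12]). Its depth-first count is a form of the argument of Mömke and Svensson [11].

**Lemma 7.** Let $H\ne K_4$ be a 3-connected cubic graph on $N$ vertices with positive integer lengths. There is a random 2-factor $F$ such that:

1. all cycles of $F$ are long;
2. every edge of length at least 2 lies in $F$ with probability $2/3$;
3. for each such edge $e$, the expected number of cycles of $F$ avoiding $e$ is at most $N/6$.

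*Proof.* A *square* is a 4-cycle whose edges all have length 1. Choose a maximal family of disjoint squares. By 3-connectivity, each square is chordless and its deletion leaves $H$ connected. Replace each chosen square by a single edge, identifying opposite vertices. This gives a connected bridgeless cubic multigraph $H'$.

By Edmonds' description of the perfect matching polytope [7], the all-$\frac13$ vector on $H'$ is a convex combination of perfect matchings. Each of these meets every 3-edge-cut exactly once, since it does so at least once and the average is one. Let $F'$ be the complement of a random matching from this combination.

Restore the squares one at a time. If the edge replacing a square is used, the two used edges leaving the square start at adjacent vertices. Join them by three sides. Otherwise all four leaving edges are used, and one of the two perfect matchings of the square joins the two outside paths into a single cycle. Use that matching.

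These operations only enlarge or merge the vertex sets of cycles. In the resulting 2-factor $F$, a cycle meeting a chosen square has at least five vertices. Any other cycle is not a square, by maximality, and is not a triangle, by the 3-cut property. This proves 1, and 2 is immediate.

For 3, take a depth-first search tree of $H'$ from an end $r$ of $e$. There are at most $N/2+1$ non-tree edges, two of them at $r$. So at most $N/2$ vertices are upper ends of non-tree edges. The highest vertex $v$ of any cycle is such a vertex. If the cycle belongs to $F'$ and avoids $e$, then $F'$ omits the edge from $v$ to its parent, or omits $e$ when $v=r$. For each $v$ this has probability $1/3$. Restoring squares does not increase the number of cycles avoiding $e$. ∎

**Proof of Theorem 2.** The case $K_4$ is trivial. Otherwise use unit lengths, and take a 2-factor $F$ with $c$ long cycles. Then $\operatorname{exc}(F)=2c$. By (4), some even set $X$ has value at least $c$, so $g(X)\ge c-3$. Hence
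$$\operatorname{exc}(X)=\frac n4-\frac{g(X)}2\le\frac n4+\frac32-\frac c2 .$$
Therefore $\frac45\operatorname{exc}(X)+\frac15\operatorname{exc}(F)\le(n+6)/5$. One of the two tours has length at most $(6n-4)/5$. ∎

## 5. Decomposing along 2-edge-cuts

A graph may have many 3-connected pieces, so we first sharpen the additive constants. In Lemmas 8 and 9, $H\ne K_4$ is a 3-connected cubic graph on $N$ vertices with positive integer lengths and root $e=ru$. Further, $F$ is a 2-factor with $c$ cycles, all long.

**Lemma 8.** If $e\in F$, then $\Gamma(H)\ge c+1$, unless $c=2$ and the two cycles have equally many vertices.

*Proof.* For $c=1$ use (3). Let $c\ge2$ and suppose $\Gamma(H)\le c$. Let $C$ be the cycle through $e$, and mark the other cycles. While the current end $u$ of the root is neutral, apply (1), deleting its edge off $C$. The graph remains 3-connected and different from $K_4$, and $\Gamma\le c$ persists.

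No deleted edge is a chord of $C$. A chord would give a cycle through $u$ that avoids $r$ and the marked cycles, and Theorem 4 would give $\Gamma\ge c+1$.

When the process stops, apply Lemma 6. The vertex after $u$ on $C$ is on no marked cycle. So (E1) holds with exactly one marked triangle. Thus $c=2$, and every edge outside $F$, deleted or not, joins the two cycles. ∎

Put
$$\Gamma_0=\max_{X\not\ni e}g(X)+\lambda(e),\qquad S=\Gamma(H)+\Gamma_0 .$$
Both summands are congruent to $\lambda(E-e)$ modulo 2, so $S$ is even. For $K_4$ the same definition gives $S\ge0$, since $\Gamma\ge b$ and the 4-cycle avoiding $e$ shows $\Gamma_0\ge-b$.

**Lemma 9.** We have $S\ge2$. Moreover $S\ge2c$ if $c\ne2$, or if $N\ge8$ and $\Gamma(H)\ge3$.

*Proof.* Suppose first that $e\in\delta(P)$ for a pole $P$. Mark all cycles of $F$, and contract both $P$ and its complement using (5). This leaves three parallel edges. Let $W$ be the total increment of $e$, and let $\Lambda$ be the new total length of the other two edges. Let $\nu_0$ count the cycles that do not cross the cut.

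The better 2-cycle through $e$ gives $\Gamma(H)\ge\nu_0+W$. The third 2-cycle and the empty set give $\Gamma_0\ge\nu_0-W+|\Lambda-4|$. Either $\nu_0=c$, or $\nu_0=c-1$ and $\Lambda\ge6$. In both cases $S\ge2c$.

Now let $e$ be removable. Root $H'=H\ominus e$ at its edge $e'$ through $u$. Since $\lambda(e')\ge2$, we have $\Gamma_0\ge\Gamma(H')-2$. By (2) and (3), $\Gamma_0\ge-1$, and $\Gamma_0\ge0$ if $N\ge8$. Together with $\Gamma(H)\ge2$ and parity, this settles $c\le2$.

Let $c\ge3$. If $e\in F$, Lemma 8 gives $\Gamma(H)\ge c+1$. The other $c-1$ cycles avoid an end of $e'$, so Theorem 4 gives $\Gamma(H')\ge c$. If $e\notin F$, then (4) gives $\Gamma(H)\ge c$, and Lemma 8 gives $\Gamma(H')\ge c+1$. In both cases $S\ge2c-1$, and parity finishes the proof. ∎

### Chains

A *chain* arises from a 2-edge-connected subcubic multigraph by cutting an edge $e$ into two half-edges, provided that the rest is simple. Half-edges count towards degrees. A plain edge is regarded as the *empty chain*. Every nonempty chain has one of four forms.

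1. A single vertex.
2. Two nonempty chains in series.
3. Two vertices carrying the half-edges, joined by chains $Y_1,Y_2$ in parallel, with $Y_1$ nonempty.
4. A 3-connected cubic graph $H$ with $e$ cut and each other edge $f$ replaced by a chain $Y_f$.

Indeed, suppose there are at least two vertices. If $e$ lies in a 2-edge-cut, we have form 2. Otherwise repeatedly replace the side of a 2-edge-cut not containing $e$ by an edge. This ends in a 3-edge-connected cubic multigraph, giving form 3 or 4.

For each chain we construct two *covers*. The first consists of a path joining the half-edges and some cycles, all disjoint. The second consists of disjoint cycles only. The *cost* of a cover is its number of uncovered vertices plus twice its number of cycles. Call the two costs $p$ and $q$.

The empty chain has $(p,q)=(0,0)$, and a single vertex has $(p,q)=(0,1)$. Costs add in series. In form 3 we take
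$$p=\min(p_1+q_2,\ q_1+p_2),\qquad q=\min(p_1+p_2,\ q_1+q_2)+2.\tag{9}$$

In form 4, let $N=|V(H)|$. An even set $X$ of $H$ gives a cover of the first kind if $e\in X$, and of the second kind otherwise. Its cost is
$$\sum_{f\in X-e}p_f+\sum_{f\notin X+e}q_f+N-|X|+2\cdot\#\{\text{cycles of $X$ avoiding }e\}.\tag{10}$$
We keep the cheapest cover of each kind.

Choose integers $\alpha_f\ge\max(0,q_f-p_f)$, with $\alpha_f=0$ for empty chains. Set
$$\lambda(f)=1+\alpha_f,\qquad\lambda(e)=2,\qquad\beta=\sum_{f\neq e}(p_f+\alpha_f/2).$$
Substituting $q_f\le p_f+\alpha_f$ in (10), and using $|E(H)-e|=3N/2-1$, gives
$$p\le\beta+\frac N4-\frac12-\frac{\Gamma(H)}2,\qquad q\le\beta+\frac N4+\frac12-\frac{\Gamma_0}2,\qquad p+q\le2\beta+\frac N2-\frac S2.\tag{11}$$

Finally, if a chain arises by cutting an edge of $G$, then $G$ has an even set of excess $\min(p+2,q)$.

## 6. Proof of Theorem 1

For a nonempty chain $Y$ put
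$$A=\frac{2p+q}3,\qquad B=\begin{cases}(p+q)/2&\text{if }q>p,\\ p+2/3&\text{if }q\le p,\end{cases}\qquad\Phi=A+2B.$$
For the empty chain, all three are 0. Nonempty chains satisfy
$$B\ge\frac{p+q}2,\qquad B\ge p+\frac12,\qquad\Phi\ge3\min(p,q)+\frac43.\tag{12}$$
Let $t(Y)$ count the uses of form 3 with both chains nonempty in the decomposition of $Y$.

**Lemma 10.** $\Phi(Y)\le\frac23\bigl(n(Y)+n_2(Y)+t(Y)\bigr)$.

*Proof.* We use induction on the decomposition. A single vertex has $\Phi=4/3$.

*Form 2.* The quantity $A$ is additive, and $B\le B_1+B_2$. For $q>p$ the latter follows from (12). For $q\le p$, some part has $q_i\le p_i$, so $B_1+B_2\ge p+2/3$.

*Form 3.* If $Y_2$ is empty, then $p=\min(p_1,q_1)$ and $q=p+2$. So $\Phi=3p+8/3\le\Phi_1+4/3$.

Otherwise (9) and (12) give $A\le A_1+A_2+2/3$, $p\le B_1+B_2$ and $q\le B_1+B_2+1$. Hence $B\le B_1+B_2+2/3$ and $\Phi\le\Phi_1+\Phi_2+2$. This is allowed, since $n+t$ grows by 3.

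*Form 4.* Take $\alpha_f=\max(1,q_f-p_f)$ for nonempty $Y_f$. Then $\beta\le\sum B_f$. Suppose a random 2-factor of $H$ contains each edge of length at least 2 with probability $2/3$. Let $m$ be its expected number of cycles avoiding $e$. By (10) and (11),
$$A\le\sum A_f+2m,\qquad 2B\le2\sum B_f+\frac N2-\min\Bigl(\frac S2,\ \Gamma(H)-\frac13\Bigr).$$
It therefore suffices to arrange
$$2m-\frac N6\le\min\Bigl(\frac S2,\ \Gamma(H)-\frac13\Bigr).\tag{13}$$
The right side is at least 0 for $K_4$. Otherwise it is at least 1, by (3) and Lemma 9.

If $N\le8$, then $H$ is Hamiltonian, as is well known. Take a 3-edge-colouring in which two colours form a Hamilton cycle, and delete a random colour class. For $K_4$ this gives $m=1/3$. For $N=6,8$ it gives $m\le\frac53-\frac23=1$. So (13) holds.

If $N\ge10$, use Lemma 7, and let $c$ be the largest number of cycles in a 2-factor of the distribution. Then $m\le N/6$ and $m\le c-2/3$. If $c=2$, the left side of (13) is at most $\frac83-\frac53=1$. If $c\ne2$, it is at most $m\le c-2/3$, while $S\ge2c$ by Lemma 9 and $\Gamma(H)\ge c$ by (4). ∎

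**Proof of Theorem 1(a).** Cut an edge of $G$ to obtain a chain $Y$. Consider a use of form 3 counted by $t(Y)$. Unless it creates $Y$ itself, deleting its two vertices from $G$ leaves three components. So $t(Y)\le\theta+1$. By (12) and Lemma 10, there is a tour of length at most
$$n+\min(p,q)\le n+\frac29(n+n_2+\theta+1)-\frac49=\frac{11n+2n_2+2\theta-2}9.\qquad∎$$

**Proof of Theorem 1(b).** Let $G$ have $s$ bridges. Let $K$ range over the components with more than one vertex that remain after the bridges are deleted. Each $K$ is 2-connected, and $\sum_K n_2(K)\le2s$.

Let $x$ be feasible for the LP. Every bridge has $x$-value at least 2. Every cut of $K$ is also a cut of $G$, so it has $x$-value at least 2.

Suppose $K-\{v,w\}$ has three components. Each is joined by one edge to $v$ and one edge to $w$. Adding their three cut constraints gives
$$x(\delta_K(v))+x(\delta_K(w))\ge6.$$
Such pairs are disjoint. Indeed, if $w'\notin\{v,w\}$, then two of the three components stay connected through $w$ in $K-\{v,w'\}$. Every component of $K-\{v,w'\}$ contains a neighbour of $v$, so there are at most two.

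Summing over the vertices of $K$ now gives $x(E(K))\ge n(K)+\theta(K)$. Hence
$$\mathrm{LP}(G)\ge2s+\sum_K\bigl(n(K)+\theta(K)\bigr).$$
Double the bridges and apply part (a) to each $K$. The resulting tour has length at most
$$2s+\frac49s+\frac{11}9\sum_K\bigl(n(K)+\theta(K)\bigr)\le\frac{11}9\mathrm{LP}(G).\qquad∎$$

## 7. Proof of Theorem 3

Counting edges modulo 3 shows that a bipartite cubic multigraph has no bridge. It also shows that, on each side of a 2-edge-cut, the two cut edges end in opposite colour classes. So every graph $H$ in the decomposition is bipartite, form 1 never occurs, and all costs $p,q$ are even.

We prove by induction that each nonempty chain in the decomposition, with $n$ vertices, satisfies
$$p\le\frac{n-4}5,\qquad p+q\le\frac{2n-2}5.\tag{14}$$
For the whole graph this gives excess at most $(p+q)/2+1\le(n+4)/5$, which proves the theorem.

*Forms 2 and 3.* Series composition preserves (14). In form 3 with $Y_2$ empty, $p\le(n-6)/5$ and $q=p+2$. With both chains nonempty, (9) gives $p\le(n-4)/5$ and $q\le n/5$.

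*Form 4.* Take $\alpha_f=\max(0,q_f-p_f)$, which is even. If $j$ of the chains $Y_f$ are nonempty, induction gives $\beta\le(n-N-j)/5$. So it suffices to prove
$$p-\beta\le\frac{N-4}5,\qquad p+q-2\beta\le\frac{2N-2+2j}5.\tag{15}$$

From the distribution of Lemma 7, choose 2-factors $F_1\ni e$ and $F_0\not\ni e$, each omitting as little $\alpha$-weight as possible. Let them omit weights $x_1,x_0$ and have $c_1,c_0$ cycles. Put $c=\max(c_0,c_1)$. Lemma 7(2) gives $2x_1+x_0\le\sum\alpha_f$. Hence (10) yields
$$p-\beta\le2c_1-2,\qquad p+q-2\beta\le2c_1+2c_0-2.\tag{16}$$

Combine (11) and (16) with weights $4/5$ and $1/5$. Since $\Gamma(H)\ge c$,
$$p-\beta\le\frac45\Bigl(\frac N4-\frac12-\frac c2\Bigr)+\frac15(2c-2)=\frac{N-4}5.$$
If $S\ge2c$, then likewise
$$p+q-2\beta\le\frac45\Bigl(\frac N2-c\Bigr)+\frac15(4c-2)=\frac{2N-2}5.$$

Suppose $S<2c$. By Lemma 9, $c=2$. As $H$ is bipartite, $N\ge8$, and so $\Gamma(H)=2$.

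If $c_1=2$, Lemma 8 shows that the two cycles of $F_1$ have the same even number of vertices. Then $4\mid N$. All edges other than $e$ have odd length, so $\Gamma(H)\equiv3N/2-1\equiv1\pmod2$, a contradiction.

Thus $c_1=1$ and $c_0=2$. If $N\ge12$, then (16) gives $p+q-2\beta\le4\le(2N-2)/5$. If $N\le10$, then $F_0$ contains a 4-cycle. This cycle is long, so $j\ge1$. Now (11) and $S\ge2$ give $p+q-2\beta\le N/2-1\le2N/5$. This proves (15). ∎

## 8. Running time

The proof of Theorem 4 is constructive: each contradiction exhibits an even set of the required value. Its parity arguments apply to any even sets found, optimal or not. Each step takes polynomial time and continues with one smaller instance, with one exception. This is the contraction of a minimal pole $P$ with $|P|\ge5$ in Lemma 5.

There, inequalities (a), (b) and (c) amount to seven recursive calls on graphs with at most $|P|+1$ vertices. The remaining computation takes place in $G/P$. It succeeds for any positive increments $w_i$, because (E1) and (E2) do not arise after such a contraction. Its output needs (5) only for the one pattern that it uses at $P$. We choose the order of the work by size.

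- If $|P|+1\le|V(G/P)|$, make the seven calls, choose $w$, and continue once in $G/P$.
- Otherwise, if the scores have the parity of $\nu(P)+1$, continue in $G/P$ with $w=(1,1,1)$. Then make the one call of type (b) or (c) that is needed.
- In the remaining case, continue in $G/P$ three times. In run $i$, let $w_i=2$ and let the other increments be 1. If some run $i$ uses pattern $i$ or 0, one call of type (b) or (c) completes it. If not, two distinct nonzero patterns $j,k$ occur among the runs. One call of type (a) achieves score at least $\nu(P)+2$ for one of them, and completes that run.

Measure size by the number of vertices minus two. At such a step the running time satisfies
$$T(x)\le7\,T(x_1)+T(x_2)+x^{O(1)},\qquad x_1+x_2=x,\quad1\le x_1\le x_2.$$
For $D\ge8$ we have $(x_1+x_2)^D\ge x_2^D+7x_1^D+x_2^{D-1}$. Hence $T(x)=O(x^D)$ for a sufficiently large constant $D$.

With this algorithm as a subroutine, Lemmas 5, 6, 8 and 9 are constructive in polynomial time. The convex combination in Lemma 7 can be computed in polynomial time, with polynomial support [1], and we try all its members. In Sections 5–7, read $\Gamma$ and $\Gamma_0$ as the best values found. The two covers of each chain are computed once, from the bottom of the decomposition upwards. Thus the tours of Theorems 1–3 are found in polynomial time.
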